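\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\va}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dive}{\operatorname{div}}

\title{Inverse problem of determination of a smooth hypoelliptic diffusion
from local heat measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Gel'fand's inverse problem for the degenerate heat equation generated by
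smooth H\"ormander vector fields on a closed manifold. Sources and observations are
confined to an arbitrarily small open set. In dimension two we solve the problem
completely: the data determine the surface and the operator, up to the natural gauge,
with no analyticity and no hypothesis on the degeneracy set. In dimension $n\ge3$ we
obtain the same conclusion when the coefficients locally depend on two variables, or
are analytic in the degenerate directions only. This covers all smooth
three-dimensional structures with a continuous symmetry and all Sasakian manifolds.
The proof combines a reduction to the wave equation with a Carleman estimate that
continues waves across the degeneracy set without loss of time. The general smooth
case in dimension $n\ge 3$ is not settled here.
\end{abstract}

\section{Introduction}

Let $M$ be a compact connected $C^\infty$ manifold without boundary, of dimension
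$n\ge2$, with a smooth positive density $\mu$. This paper deals with an inverse problem
for the degenerate parabolic equation
\begin{equation}\label{heat}
\left\{\begin{array}{ll}
\p_tu+Au=f, & \text{in } M\times(0,T),\\[1mm]
u(\cdot,0)=0, & \text{in } M,
\end{array}\right.
\qquad A=\sum_{j=1}^m X_j^*X_j+q .
\end{equation}
Here $q\in C^\infty(M)$ is real and the adjoints are taken in $L^2(M,\mu)$. The
$X_j$ are smooth real vector fields satisfying H\"ormander's condition: together with
their iterated brackets, they span every tangent space. We call $(M,\mu,A)$ a
\emph{medium}. Its diffusion tensor is the quadratic form
\[
a(p,\xi)=\sum_{j=1}^m\langle\xi,X_j(p)\rangle^2,\qquad \xi\in T^*_pM,
\]
which may be degenerate and may change rank. For a nonempty connected open set
$\omega\subset M$ we set
\[
\Lambda f=u|_{\omega\times(0,T)},\qquad f\in C_c^\infty(\omega\times(0,T)).
\]

We ask whether $\Lambda$ determines the medium. Two media containing the same open
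set $\omega$ are called \emph{equivalent} if there are a diffeomorphism
$\Phi:M_1\to M_2$ and a positive $\kappa\in C^\infty(M_1)$ such that
\begin{equation}\label{gauge}
\Phi|_\omega=\mathrm{id},\qquad \kappa|_\omega=1,\qquad
A_1(\kappa\, v\circ\Phi)=\kappa\,(A_2v)\circ\Phi\quad\forall\, v\in C^\infty(M_2).
\end{equation}
Equivalent media give the same data, so this is the best possible conclusion.
Relation \eqref{gauge} implies that $\Phi$ carries $a_1$ to $a_2$. If $q_1=q_2=0$,
then $A_1\kappa=0$, and so $\kappa\equiv1$.

We treat two situations, both defined by a local condition.

\begin{description}
\item[Partially analytic case:] there are coordinates $(x',x'')$ in which the
coefficients of $A$ are analytic in $x''$, and $a(\cdot,(\xi',0))>0$ for $\xi'\ne0$.
We speak of a chart of \emph{type I} (see Section~\ref{sec.pa}).
\item[Case of two variables:] there are coordinates
$(x,y,z)\in\R\times\R\times\R^{n-2}$ in which the coefficients of $A$ do not depend
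on $z$. No ellipticity is required. We speak of a chart of \emph{type II}
(see Section~\ref{sec.two}).
\end{description}

On a surface every chart is of type II. Hence \emph{every smooth medium of dimension
two is determined by $\Lambda$} (Corollary~\ref{c.surf}).

\medskip
For elliptic operators the question goes back to Gel'fand \cite{Gel}. It was solved by
Belishev and Kurylev \cite{BK} with the boundary control method of \cite{Bel},
completed by the unique continuation theorem of Tataru \cite{Ta1}; see Katchalov,
Kurylev and Lassas \cite{KKL}. Data on an open subset of a closed manifold are treated
in \cite{HLOS,HLYZ}. The recent preprint \cite{OAI} obtains a smooth metric in
dimension $n\ge3$ even from stationary boundary data. All these works assume ellipticity.

For hypoelliptic parabolic equations, the inverse results we know of take the
degenerate geometry as given. Examples are the source problems of Beauchard, Cannarsa
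and Yamamoto \cite{BCY} for Grushin operators and of Beauchard and Cannarsa \cite{BC}
on the Heisenberg group. Here the manifold, the degeneracy set and the orders of
degeneracy are all unknown.

The obstacle is unique continuation. Bahouri \cite{Bah} showed that it can fail, in
dimension three and higher, for a sum of squares with a smooth potential. On the
positive side, Watanabe \cite{Wat} studied the stationary equation in the plane, and
Nirenberg \cite{Nir} treated degenerate elliptic equations under a monotonicity
condition in the normal direction. The work closest to ours is that of Laurent and
L\'eautaud \cite{LL}. They prove quantitative unique continuation in optimal time for
hypoelliptic waves with analytic coefficients, and they also treat some partially
analytic operators of Grushin type.

Our partially analytic case is a direct combination of the boundary control method
with the theorem of Robbiano and Zuily \cite{RZ}, H\"ormander \cite{Ho2} and Tataru
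\cite{Ta2}. The case of two variables lies outside that theorem, because its
transversal ellipticity hypothesis fails on a set that may disconnect $M$. The main
work is to cross this set.

\medskip
Section~\ref{sec.pre} collects facts on the direct problem and two auxiliary lemmas.
Section~\ref{sec.dom} gives a criterion for uniqueness and applies it to the partially
analytic case. Section~\ref{sec.two} contains the main theorem and its proof.
Section~\ref{sec.ex} presents examples.

\section{Preliminaries}\label{sec.pre}

A Lipschitz curve $\gamma:[0,\ell]\to M$ is \emph{subunit} if
$\langle\xi,\dot\gamma\rangle^2\le a(\gamma,\xi)$ for all $\xi$, almost everywhere.
Equivalently, $\dot\gamma=\sum c_j(t)Y_j(\gamma)$ with $c$ measurable and $|c|\le1$,
where $Y_1,\dots,Y_m$ is any family of smooth fields with
$a=\sum\langle\xi,Y_j\rangle^2$. The distance $d(p,p')$ is the least $\ell$ for which
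a subunit curve joins $p$ to $p'$. It is finite, it is attained, and it induces the
topology of $M$ (see \cite{ABB}). We write $B(p,r)$ for open balls and
$G^r=\{d(\cdot,G)<r\}$.

By H\"ormander's subelliptic estimates \cite{Ho1}, $A$ is essentially self-adjoint on
$C^\infty(M)$ and has compact resolvent. Moreover $\bigcap_kD(A^k)=C^\infty(M)$ as
Fr\'echet spaces (see also \cite{LL}). Since $A$ is bounded below,
$C(t)=\cos(t\sqrt A)$ is a bounded operator, and
\begin{equation}\label{cos}
2C(t)C(s)=C(t+s)+C(t-s).
\end{equation}
We also use finite speed of propagation (Melrose \cite{Mel}; the potential is included
by Duhamel's formula):
\begin{equation}\label{speed}
\supp C(t)g\subset\{d(\cdot,\supp g)\le|t|\}.
\end{equation}

\begin{remark}\label{r.mu}
In coordinates, $Av=-\mu^{-1}\p_i(\mu a^{ik}\p_kv)+qv$. If two densities give the same
operator on a connected open set, their ratio is annihilated by every $X_j$. By
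H\"ormander's condition it is constant.
\end{remark}

The first lemma uses the observation of Rifford and Tr\'elat \cite{RT} that a proximal
subgradient of the distance forces minimizers to be normal.

\begin{lemma}\label{l.sep}
The functions $d(o,\cdot)$, $o\in\omega$, separate the points of $M$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l.sep}]
We recover $p$ from the function $\rho=d(p,\cdot)|_\omega$. On a closed coordinate
ball in $\omega$ with center $o_0$, the function $\rho(o)^2/2+K|o-o_0|^2$ has an
interior minimum if $K$ is large. So there are a point $o\in\omega$ and a smooth
function $\psi$, both chosen from $\rho$ alone, with $\psi\le\rho^2/2$ near $o$ and
equality at $o$.

For $c\in L^2(0,1;\R^m)$ let $\gamma_c$ solve $\dot\gamma=\sum c_jX_j(\gamma)$,
$\gamma(0)=p$. Take $c$ with $\gamma_c(1)=o$ and $\|c\|_{L^2}=\rho(o)$. It is an
unconstrained local minimizer of $\frac12\|c\|_{L^2}^2-\psi(\gamma_c(1))$. The first
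variation gives $c_j=\langle\xi,X_j(\gamma_c)\rangle$, where $\xi$ solves the adjoint
equation with $\xi(1)=d\psi(o)$. Thus $(\gamma_c,\xi)$ is the trajectory of the
Hamiltonian $a/2$ ending at $(o,d\psi(o))$. This determines $p=\gamma_c(0)$.
\end{proof}

For a smooth solution $u$ of $\p_t^2u+Au=0$ in $M\times\R$, we define the arrival time
\[
\vt(p)=\inf\{|t|:\ (p,t)\in\supp u\}\in[0,+\infty].
\]
It is lower semicontinuous. An open set $O\subset M$ is called \emph{propagating} if,
for every such $u$ and every subunit curve $\gamma:[0,\ell]\to O$,
\begin{equation}\label{P}
\vt(\gamma(\ell))\ge\vt(\gamma(0))-\ell .
\end{equation}
By subdividing curves, a union of propagating sets is propagating.

\begin{lemma}\label{l.clo}
(i) Let $\Psi$ be a homeomorphism of an open set $G$ onto an open set, and let
$\ell\ge0$. Suppose that for each $p$ in a dense subset of $G$ there are points
$p_k\to\Psi(p)$ with $\vt(p_k)\ge\vt(p)-\ell$. Then $\vt(\Psi(p))\ge\vt(p)-\ell$ for
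all $p\in G$.

(ii) Let $a=\sum\langle\xi,Y_j\rangle^2$ in $O$, with $Y_j$ smooth. If \eqref{P} holds
along the integral curves in $O$ of $\sum c_jY_j$, for every constant $c$ with
$|c|\le1$, then $O$ is propagating.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l.clo}]
(i) Fix $p_0\in G$ and $s<\vt(p_0)$. Then $\vt>s$ on a neighborhood $G'$ of $p_0$. By
continuity of $u$, we have $u(\Psi(p),t)=0$ for $|t|<s-\ell$, first for a dense set of
$p\in G'$ and then for all $p\in G'$. Since $\Psi(G')$ is open,
$\vt(\Psi(p_0))\ge s-\ell$.

(ii) Let $\gamma$ have control $c(t)$. Let $\Psi$ be the flow of $\sum c_j(t)Y_j$ from
time $0$ to time $\ell$, restricted to a small neighborhood of $\gamma(0)$.
Approximate $c$ in $L^1$ by piecewise constant controls of modulus at most $1$. Their
flows converge to $\Psi$, and \eqref{P} holds along their trajectories. Now apply (i).
\end{proof}

\section{Reconstruction by domains of influence}\label{sec.dom}

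\subsection{A criterion for uniqueness}

This subsection is a version of the boundary control method. The use of the algebra
generated by distance functions follows Belishev and Demchenko \cite{BD}.

\begin{prop}\label{p.crit}
Let two media contain $\omega$, and suppose that $M_1$ and $M_2$ are propagating.
Each of the following conditions implies that the media are equivalent.
\begin{itemize}
\item[(H)] $\Lambda_1=\Lambda_2$ for some $T>0$.
\item[(W)] $C_1(t)g=C_2(t)g$ in $\omega$ for all $g\in C_c^\infty(\omega)$ and
$|t|<2R$, where $R>\max_{M_i}d_i(\cdot,\omega)$ for $i=1,2$.
\end{itemize}
\end{prop}

\begin{lemma}\label{l.dens}
If $M$ is propagating, $G\subset M$ is open and $r>0$, then the closed span of
\[
\{C(t)g:\ g\in C_c^\infty(G),\ |t|<r\}
\]
is $L^2(G^r)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l.dens}]
One inclusion is \eqref{speed}. Let $v$ be orthogonal to the span, so that $C(t)v=0$
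in $G$ for $|t|<r$. Take an even mollifier $\chi_\ep$ supported in $(-\ep,\ep)$ and
put $v_\ep=\int\chi_\ep(t)C(t)v\,dt$. Then $v_\ep\in\bigcap_kD(A^k)$, so
$u=C(t)v_\ep$ is smooth. By \eqref{cos}, its arrival time is at least $r-\ep$ on $G$.
By \eqref{P}, $v_\ep=u(\cdot,0)$ vanishes on $G^{r-\ep}$. Letting $\ep\to0$ gives
$v=0$ in $G^r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.crit}]
\emph{Reduction to the hyperbolic data.} Assume (H). Take sources $\chi(t)g$ with
$\chi$ concentrating at $t=0$. We get $e^{-tA_1}g=e^{-tA_2}g$ in $\omega$ for
$0<t<T$, and then for all $t>0$ by analyticity. Paired with a test density supported
in $\omega$, each side is the Laplace transform of a finite spectral measure on a
half-line. The two measures therefore coincide. Integrating $\cos(t\sqrt\lambda)$
against them gives (W) for every $R$.

\emph{The intertwining operator.} Assume (W). Two derivatives at $t=0$ give $A_1=A_2$
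in $\omega$. By Remark~\ref{r.mu} we may multiply $\mu_2$ by a constant so that
$\mu_1=\mu_2$ in $\omega$. By \eqref{cos}, the products $(C_i(t)g,C_i(s)g')$ do not
depend on $i$ when $g,g'\in C_c^\infty(\omega)$ and $|t|,|s|<R$. By
Lemma~\ref{l.dens}, the rule
\[
U\,C_1(t)g=C_2(t)g,\qquad g\in C_c^\infty(\omega),\ |t|<R,
\]
defines a unitary operator $U:L^2(M_1)\to L^2(M_2)$. It preserves real functions and
is the identity on $L^2(\omega)$.

The vectors $C_1(t)g$ still span a dense subspace if $R$ is slightly decreased. Hence
\eqref{cos} gives $UC_1(h)=C_2(h)U$ for small $h$. This extends to all $h$, since
$C(2h)=2C(h)^2-1$. As $A=\lim_{h\to0}2h^{-2}(1-C(h))$ with the natural domain, we get
$UA_1=A_2U$. In particular $U$ maps $C^\infty(M_1)$ onto $C^\infty(M_2)$.

\emph{The point map.} Let $o\in\omega$ and $r>0$. For small $\ep<r$, the balls
$B_1(o,\ep)$ and $B_2(o,\ep)$ are the same subset $G$ of $\omega$, and
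$G^{r-\ep}=B_i(o,r)$ in $M_i$. By Lemma~\ref{l.dens}, $U$ maps $L^2(B_1(o,r))$ onto
$L^2(B_2(o,r))$. So it intertwines the multiplications by the indicators of these
balls. Integrating in $r$, it intertwines the multiplications by $d_1(o,\cdot)$ and
$d_2(o,\cdot)$.

By Lemma~\ref{l.sep} and the Stone--Weierstrass theorem, these functions and the
constants generate $C(M_i)$. Thus conjugation by $U$ is an isomorphism between
$C(M_1)$ and $C(M_2)$. It is induced by a homeomorphism $\Phi:M_1\to M_2$. With
$\kappa=U^{-1}1$, we obtain
\begin{equation}\label{U}
U^{-1}v=\kappa\, v\circ\Phi\qquad\forall\, v\in C(M_2).
\end{equation}
The function $\kappa$ is real and smooth. Taking $v=U1$ shows that it has no zeros.
Hence $v\circ\Phi$ is smooth whenever $v$ is, so $\Phi$ is smooth. By symmetry
$\Phi^{-1}$ is smooth too. Taking $v\in C_c^\infty(\omega)$ in \eqref{U} gives
$\Phi=\mathrm{id}$ and $\kappa=1$ in $\omega$. Since $M_1$ is connected, $\kappa>0$.
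Finally, \eqref{gauge} is the identity $A_1U^{-1}=U^{-1}A_2$.
\end{proof}

\subsection{The partially analytic case: uniqueness}\label{sec.pa}

A smooth function is \emph{analytic in $x''$} if it locally extends to a smooth
function of real $x'$ and complex $x''$ that is holomorphic in $x''$. Either group of
variables may be empty. We use the following special case of \cite{RZ,Ho2,Ta2}.

\begin{theorem}[Robbiano--Zuily, H\"ormander, Tataru]\label{t.RZ}
Let $P$ be a second order operator with real principal symbol and smooth coefficients,
analytic in $x''$. Suppose that the principal symbol does not vanish at $(\xi',0)$ for
$\xi'\neq0$. If a smooth solution of $Pu=0$ vanishes, near a point, on one side of a
smooth noncharacteristic hypersurface, then it vanishes near that point.
\end{theorem}

The pseudoconvexity conditions of those papers are empty here. Indeed, there are no
real characteristics with $\xi''=0$, and a real quadratic polynomial has no non-real
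double root.

\begin{theorem}\label{t.pa}
Every chart of type I is propagating. Consequently, two media covered by such charts
and satisfying (H) or (W) are equivalent.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t.pa}]
By Lemma~\ref{l.clo}(ii), it suffices to prove \eqref{P} along a short nonconstant
integral curve of $Y=\sum c_jX_j$, $|c|\le1$. Take auxiliary coordinates
$(x,y)\in\R\times\R^{n-1}$ with $Y=\p_x$, in which the curve starts at the origin and
lies in $[0,\ell)\times\{0\}$. Let $0<s<\vt(0,0)$. Choose $\delta>0$ so that
$\vt(0,y)>s$ for $|y|\le\delta$. On $\{0\le x<\ell,\ |y|\le\delta\}\times\R$ consider
\[
h=\sqrt{t^2+\ep^2}+x+\frac{\ep}{\ell-x}+\frac{|y|^2}{\ep},\qquad 0<\ep<\delta^2/s .
\]
We have $a(dh)\ge(Yh)^2>1>(\p_th)^2$. So the level sets of $h$ are noncharacteristic
for $\p_t^2+A$.

Suppose $h<s$ somewhere on $\supp u$. Then $h$ attains its minimum over $\supp u$, at
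a point with $x>0$ and $|y|<\delta$. Near this point $u$ vanishes on one side of the
level set. Theorem~\ref{t.RZ}, with analytic variables $(x'',t)$, shows that the point
is not in $\supp u$, a contradiction. Hence $h\ge s$ on $\supp u$. Putting $y=0$ and
letting $\ep\to0$ gives $\vt(x,0)\ge s-x$, which proves \eqref{P}. The last assertion
follows from Proposition~\ref{p.crit}.
\end{proof}

\section{Reconstruction by Carleman estimates: the case of two variables}\label{sec.two}

\subsection{Uniqueness result}

We call a medium \emph{admissible} if there is a closed set $\Sigma\subset M$ such
that every point of $M\setminus\Sigma$ lies in a chart of type I or of type II, and
$\Sigma$ has zero $(n-1)$-dimensional Hausdorff measure in local coordinates.

\begin{theorem}\label{t.main}
Every admissible medium is propagating. Consequently, two admissible media satisfying
(H) or (W) are equivalent.
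\end{theorem}

The charts and the set $\Sigma$ need not be known, and those of the two media need not
be related. For $n=2$ the hypothesis is void.

\begin{coro}\label{c.surf}
Any two media of dimension two with $\Lambda_1=\Lambda_2$ are equivalent.
\end{coro}

\begin{coro}\label{c.sym}
Suppose that a medium carries $n-2$ real vector fields, linearly independent over
$\R$, that commute with each other and with $A$. Then it is admissible. In particular,
Theorem~\ref{t.main} applies to all three-dimensional media with a nontrivial
one-parameter group of symmetries.
\end{coro}

\begin{proof}[Proof of Corollary~\ref{c.sym}]
Where the fields are pointwise independent, they are the coordinate fields $\p_{z_l}$
of a chart of type II. Let $\Sigma$ be the remaining set.

The flows preserve $A$. By Remark~\ref{r.mu} and conservation of total mass, they
preserve $\mu$. So they act orthogonally on each eigenspace. Eigenfunction expansions
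of smooth functions converge in $C^\infty$. Hence $\sum d\phi_l\otimes d\phi_l$,
summed over real orthonormal bases of sufficiently many eigenspaces, is an invariant
Riemannian metric. The closure of the flows is then a torus of isometries, and every
point of $\Sigma$ has an isotropy group of positive dimension. There are finitely many
isotropy groups, and the fixed set of a nontrivial subtorus is a finite union of
submanifolds of codimension at least two. So $\Sigma$ is negligible.
\end{proof}

By a known device (see \cite{HLYZ}), a single source is enough.

\begin{coro}\label{c.one}
There is a smooth source $f$, vanishing outside $\omega\times(0,T)$ and depending only
on $\omega$ and $T$, with the following property. If the solutions of \eqref{heat} for
two admissible media agree in $\omega\times(0,T)$, then the media are equivalent.
\end{coro}

\begin{proof}[Proof of Corollary~\ref{c.one}]
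Let $(g_l)$ be dense in $C_c^\infty(\omega)$ for the supremum norm. Let
$0<t_l\uparrow T/2$, and let $\chi_l\in C_c^\infty(t_l,t_{l+1})$ be nonnegative and
nonzero. Put $f=\sum\ep_l\chi_lg_l$, with $\ep_l>0$ so small that $f$ is bounded and
smooth in $\omega\times(0,T)$.

Suppose that the responses to the first $l-1$ terms agree in $\omega$ for all times.
By causality, the responses to $\chi_lg_l$ agree in $\omega$ up to time $t_{l+1}$, and
hence for all times by analyticity. After the support of $\chi_l$, these responses are
$e^{-tA_i}F_l(A_i)g_l$, where $F_l(\lambda)=\int\chi_l(s)e^{s\lambda}ds>0$. Uniqueness
of the Laplace transform gives $C_1(t)g_l=C_2(t)g_l$ in $\omega$ for all $t$. By
induction and density, (W) holds.
\end{proof}

\subsection{Proof of Theorem~\ref{t.main}}

In a chart of type II we set
\[
D(x,y)=a^{xx}a^{yy}-(a^{xy})^2\ge0 .
\]
Where $D>0$ the chart is also of type I. We therefore have to cross $\{D=0\}$, which
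need not be a finite union of submanifolds. The proof has three steps.

\medskip\noindent
{\bf First Step.} We prove a Carleman estimate for operators that degenerate like
powers of the distance to a hypersurface.

\medskip\noindent
{\bf Second Step.} We continue waves across a hypersurface on which $D$ vanishes to
constant order.

\medskip\noindent
{\bf Third Step.} We show that a dense set of trajectories meets $\{D=0\}$ only at
such hypersurfaces.

\subsubsection{First Step: A Carleman estimate with a singular weight}

In this step the variables are $(x,y)\in\R\times\R^{d}$, with dual variables
$(\xi,\eta)$. Let $k_1,\dots,k_d\ge0$ be integers. Let $(b^{ij}(x,y))$ be smooth,
real, symmetric and positive definite near the origin. We put
$Q^{ij}=x^{k_i+k_j}b^{ij}$ and $Q(\eta)=Q^{ij}\eta_i\eta_j$, and we assume
\begin{equation}\label{mono}
x\,\p_xQ(\eta)\ge-\tfrac14\,Q(\eta)\qquad\text{for }x\ge0 .
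\end{equation}
This is a monotonicity condition in the spirit of \cite{Nir}. We write
\[
G=\operatorname{diag}(1,Q),\qquad |(\xi,\eta)|_G^2=\xi^2+Q(\eta),\qquad
P=\dive(G\nabla),
\]
and we use the weight
\[
\va=-\tau\rho-N\log x,\qquad \rho=2\sqrt x+|y|^2 .
\]
Below, $B_\delta$ is the Euclidean ball centered at the origin.

\begin{lemma}[Carleman estimate]\label{l.carl}
There are $\delta_0,N_0,C>0$ such that
\begin{equation}\label{carl}
N\int_{x>0}\big(|\nabla v|_G^2+|v|^2\big)e^{2\va}\le C\int_{x>0}|Pv|^2e^{2\va}
\end{equation}
for all $\tau\ge0$, all $N\ge N_0$ and all $v\in C_c^\infty(B_{\delta_0})$ that vanish
for $x\le0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l.carl}]
We may take $v$ real, $N\ge1$ and $\delta_0<1$. The constants $C$ do not depend on
$\tau$, $N$ or $\delta_0$. The function $w=e^\va v$ vanishes to infinite order at
$x=0$, so integrations by parts produce no boundary terms. Set
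\[
\beta(x)=-\p_x\va=\frac{\tau}{\sqrt x}+\frac Nx,\qquad h=\frac{\beta}{2x}.
\]
Then
\begin{equation}\label{beta}
-\beta'\ge\frac{\beta}{2x},\qquad \tau\le\beta\sqrt x,\qquad \frac1x\le\frac\beta N,
\qquad |\beta^{(j)}|\le \frac{C\beta}{x^{j}}\quad(j\le3).
\end{equation}
Let $V=G\nabla\va$, regarded as a vector field, and let $\Gamma=|\nabla\va|_G^2$.
Explicitly,
\[
V=-\beta\p_x-2\tau W,\qquad W=Q^{ij}y_j\p_{y_i},\qquad \Gamma=\beta^2+4\tau^2Q(y).
\]
We have $e^\va Pv-hw=P_1w+P_2w$, where
\[
P_1w=Pw+\Gamma w,\qquad P_2w=-2Vw-(\dive V+h)w .
\]
For a vector field $Z$ and a covector $\theta=(\xi,\eta)$, define
\[
H_Z(\theta)=2G^{ij}\theta_i(\p_jZ^l)\theta_l-(ZG^{ij})\theta_i\theta_j,
\]
where the indices run over all $d+1$ variables. Integration by parts gives
\begin{align*}
-2\int Pw\,Vw&=\int \big(H_V(\nabla w)-(\dive V)|\nabla w|_G^2\big),\\
-\int Pw\,(\dive V+h)w&=\int\Big((\dive V+h)|\nabla w|_G^2
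   -\tfrac12P(\dive V+h)\,w^2\Big),\\
\int\Gamma w\,P_2w&=\int(V\Gamma-h\Gamma)w^2 .
\end{align*}
The sum of the left-hand sides is $\int P_1w\,P_2w$, which is at most
$\int(e^{2\va}|Pv|^2+h^2w^2)$. Hence
\begin{equation}\label{id}
\int \big(H_V(\nabla w)+h|\nabla w|_G^2\big)
+\int\Big(V\Gamma-h\Gamma-\tfrac12P(\dive V+h)-h^2\Big)w^2\le\int e^{2\va}|Pv|^2 .
\end{equation}

We estimate the first integrand. Each $W^i$ is $x^{k_i}$ times a smooth function, so
$|\nabla W^i|_G\le Cx^{k_i-1}$. Also $|WQ^{ij}|\le Cx^{k_i+k_j}$ and
$x^{k_i}|\eta_i|\le C|\theta|_G$. Therefore $|H_W(\theta)|\le Cx^{-1}|\theta|_G^2$.
Since
\[
H_V(\theta)=-2\beta'\xi^2+\beta\,\p_xQ(\eta)-2\tau H_W(\theta),
\]
\eqref{mono} and \eqref{beta} yield
\[
H_V(\theta)+h|\theta|_G^2\ge\frac\beta x\Big(\frac14-C\sqrt x\Big)|\theta|_G^2 .
\]

For the second integrand, $V(\beta^2)=-2\beta^2\beta'\ge\beta^3/x$ and
$h\beta^2=\beta^3/(2x)$. The term $4\tau^2Q(y)$ contributes at most
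$C\tau^2\beta/x\le C\beta^3$ to $|V\Gamma-h\Gamma|$. Moreover,
\[
|P(\dive V+h)|\le\frac{C\beta}{x^3}\le\frac{C\beta^3}{N^2x},\qquad
h^2\le\frac{\beta^3}{4Nx}.
\]
So the coefficient of $w^2$ in \eqref{id} is at least
$\frac{\beta^3}{x}\big(\frac12-Cx-\frac CN\big)$. For $\delta_0$ small and $N_0$
large we obtain
\[
\int\frac\beta x\big(|\nabla w|_G^2+\beta^2w^2\big)\le8\int e^{2\va}|Pv|^2 .
\]
Finally, $e^\va|\nabla v|_G\le|\nabla w|_G+C\beta|w|$, $\beta\ge1$ and $\beta/x\ge N$.
This proves \eqref{carl}.
\end{proof}

\subsubsection{Second Step: Continuation across a degeneracy hypersurface}

\begin{prop}\label{p.cross}
In a chart of type II, suppose that $D=\psi^{2k}D_0$ near a point $p$. Here $k\ge1$,
the functions $\psi(x,y)$ and $D_0(x,y)$ are smooth, $D_0>0$, $\psi(p)=0$ and
$a(p,d\psi)>0$. If a smooth solution of $\p_t^2u+Au=0$ vanishes in $\{\psi<0\}$ near
$(p,t_0)$, then it vanishes near $(p,t_0)$.
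\end{prop}

We apply a Gaussian transform in the variables on which the coefficients do not
depend, as in Robbiano \cite{Rob} and Tataru \cite{Ta1}. The transform is holomorphic,
so we may add a large multiple of a Laplacian to its equation. This is what makes
\eqref{mono} hold.

\begin{proof}[Proof of Proposition~\ref{p.cross}]
\emph{Normal form.} In the $(x,y)$ plane, solve the noncharacteristic problem
$a(d\tilde x)=1$, $\tilde x=0$ on $\{\psi=0\}$, with $\tilde x$ of the same sign as
$\psi$. Then solve the transport equation $a(d\tilde x,d\tilde y)=0$, with $\tilde y$
a coordinate on $\{\psi=0\}$. Rename these variables $(x,y)$. Next replace $z$ by
$z-\int_0^xa^{xz}\,dx$. The chart remains of type II, and
\[
a^{xx}=1,\qquad a^{xy}=0,\qquad a^{xz}=0,\qquad a^{yy}=x^{2k}b\quad\text{with } b>0 .
\]
Since $a\ge0$, we have $a^{yz}=O(|x|^k)$. Thus
\[
a=\xi^2+x^{2k}b\,\eta^2+2x^k\eta\;e\cdot\zeta+F\zeta\cdot\zeta,
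\]
where $b$, $e$ and $F\ge0$ are smooth functions of $(x,y)$. We place $(p,t_0)$ at the
origin and write $r=(t,z)\in\R^{n-1}$.

\emph{The auxiliary operator.} Introduce $s\in\R^{n-1}$ and, for $K\ge1$, set
\[
L=-(\p_t^2+A)+K^2(\Delta_r+\Delta_s).
\]
Let $\nu$ and $\sigma$ be dual to $t$ and $s$, and put $\tilde\eta=x^k\eta$. The
quadratic form of the second order coefficients of $L$ is $\xi^2+Q$, with
\[
Q=b\tilde\eta^2+2\tilde\eta\,e\cdot\zeta+F\zeta\cdot\zeta-\nu^2
+K^2(\nu^2+|\zeta|^2+|\sigma|^2).
\]
For large $K$,
\[
Q\ge\tfrac b2\,\tilde\eta^2+\tfrac{K^2}2(\nu^2+|\zeta|^2+|\sigma|^2).
\]
For small $x\ge0$,
\[
x\p_xQ=2kb\tilde\eta^2+2k\tilde\eta\,e\cdot\zeta+O(x)(\tilde\eta^2+|\zeta|^2)
\ge-C|\zeta|^2,
\]
with $C$ independent of $K$. We fix $K$ so large that \eqref{mono} holds. Then
Lemma~\ref{l.carl} applies, with tangential variables $(y,r,s)$. By the formula in
Remark~\ref{r.mu},
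\[
|Lv-Pv|=|a(d\log\mu,dv)-qv|\le C(|\nabla v|_G+|v|).
\]
We fix $N$ so large that these terms are absorbed. Then \eqref{carl} holds with $L$ in
place of $P$.

\emph{The Gaussian transform.} Choose $\delta\le\delta_0$ so that, for
$|(x,y,r)|<5\delta$, the function $u$ is a solution and vanishes when $x\le0$. Let
$\chi\in C_c^\infty(\{|r|<4\delta\})$ equal $1$ for $|r|\le3\delta$. For
$\lambda\ge1$ set
\[
v_\lambda(x,y,r,s)=\Big(\frac\lambda\pi\Big)^{\frac{n-1}2}
\int e^{-\lambda(r+is-r')^2}\chi(r')\,u(x,y,r')\,dr' .
\]
This function is holomorphic in $r+is$, so $(\Delta_r+\Delta_s)v_\lambda=0$. The
transform commutes with $\p_t^2+A$, whose coefficients do not depend on $r$. Hence
$-Lv_\lambda$ is the transform of $[\p_t^2+A,\chi]u$, which is supported in
$|r'|\ge3\delta$. All derivatives of $u$ are $O(x^N)$. So in $B_\delta\cap\{x>0\}$,
\begin{equation}\label{FBI}
x^{-N}|Lv_\lambda|\le C\lambda^ne^{-3\lambda\delta^2},\qquad
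x^{-N}\big(|v_\lambda|+|\nabla v_\lambda|\big)\le C\lambda^ne^{\lambda\delta^2}.
\end{equation}

Choose $\rho_0>0$ and $\chi_0\in C_c^\infty(B_\delta)$ with $\chi_0=1$ near
$\{x\ge0,\ \rho\le \rho_0\}$. We apply \eqref{carl} to $\chi_0v_\lambda$. Since
$\rho\ge0$ everywhere and $\rho\ge \rho_0$ on the support of the commutator,
\eqref{FBI} gives
\[
e^{-\tau \rho_0/2}\|v_\lambda\|_{L^2(\{x>0,\ \rho<\rho_0/2\})}
\le C\lambda^n\big(e^{-3\lambda\delta^2}+e^{\lambda\delta^2-\tau \rho_0}\big).
\]
With $\tau=4\lambda\delta^2/\rho_0$, this norm is at most
$C\lambda^ne^{-\lambda\delta^2}$. By the mean value property in $r+is$, the
restriction $v_\lambda|_{s=0}$ tends to $0$ in $L^2$ near the origin as
$\lambda\to\infty$. It also tends to $\chi u$. Therefore $u=0$ near the origin.
\end{proof}

\subsubsection{Third Step: Completion of the proof}

We first show that a chart of type II is propagating. We may assume that it is a
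product and contains $\{z=0\}$. Let $Y_j$ be obtained from $X_j$ by freezing its
coefficients at $z=0$. Then $a=\sum\langle\xi,Y_j\rangle^2$ in the chart. By
Lemma~\ref{l.clo}(ii), it suffices to prove \eqref{P} along the integral curves of
$Y=\sum c_jY_j$, with $c$ constant and $|c|\le1$. Let $\bar Y$ be the projection of
$Y$ to the $(x,y)$ plane.

Near a point where $\bar Y\ne0$, we change $(x,y)$ so that $\bar Y=\p_x$. We then
subtract a function of $(x,y)$ from $z$ so that $Y=\p_x$. The new chart is again of
type II, and we take it to be a box $I\times J\times J'$.

\begin{lemma}\label{l.gen}
In such a box, $D(\cdot,y_0)$ has only zeros of finite order, for every $y_0\in J$.
Moreover, for $y_0$ in a dense subset of $J$, near each zero $(x_0,y_0)$ we have
\begin{equation}\label{fact}
D=(x-g(y))^{2k}D_0,
\end{equation}
with $k\ge1$, $g$ and $D_0$ smooth, and $D_0>0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l.gen}]
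Let $\alpha=(Y_jx)_j$ and $\alpha'=(Y_jy)_j$. Then $c\cdot\alpha=1$ and
$c\cdot\alpha'=0$, so $\alpha$ is at distance at least $1$ from $\R\alpha'$. As $D$ is
the Gram determinant of $\alpha$ and $\alpha'$,
\[
D\ge|\alpha'|^2=a^{yy}=\sum_j(X_jy)^2 .
\]
Suppose that $D(\cdot,y_0)$ vanishes to infinite order at $x_0$, and fix $z_0\in J'$.
Then the restriction of each $X_jy$ to $\{y=y_0\}$ vanishes to infinite order at
$(x_0,z_0)$. The vector fields with this property form a Lie algebra. Indeed, in
$X(X'y)$ the tangential derivatives of $X'y$ are flat, and the normal derivative is
multiplied by the flat factor $Xy$. So all brackets of the $X_j$ are tangent to
$\{y=y_0\}$ at that point, against H\"ormander's condition.

For a closed interval $I'\subset I$ with rational endpoints and an integer $l\ge1$,
the set
\[
S(I',l)=\{y\in J:\ D(\cdot,y)\text{ has a zero of order at least $l$ in }I'\}
\]
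is closed in $J$. By Baire's theorem, the points $y_0$ lying on the boundary of none
of these sets are dense.

Take such a $y_0$ and a zero $x_0$ of exact order $l$. Choose $I'$ containing $x_0$ in
its interior, with $\p_x^lD\ne0$ on $I'$ for $y$ near $y_0$. For these $y$, the
function $\p_x^{l-1}D(\cdot,y)$ has a unique zero $g(y)$ in $I'$, and $g$ is smooth.
Since $y_0$ is interior to $S(I',l)$, the point $g(y)$ is a zero of $D(\cdot,y)$ of
order $l$. Taylor's formula gives $D=(x-g(y))^lD_0$ with $D_0\neq0$. As $D\ge0$, the
integer $l$ is even and $D_0>0$.
\end{proof}

\emph{Trajectories with $\bar Y\ne0$.} Fix $y_0$ in the dense set of
Lemma~\ref{l.gen} and fix $z_0\in J'$. We claim that
\[
\Theta(x)=\vt(x,y_0,z_0)+x
\]
is nondecreasing on $I$. The zeros of $D(\cdot,y_0)$ are isolated, and between them
the claim follows from Theorem~\ref{t.pa}. Let $x_0$ be a zero. Lower semicontinuity
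gives $\Theta(x_0)\le\Theta(x_0+)$. It remains to prove that
$\Theta(x_0)\ge\Theta(x_1)$ for $x_1<x_0$ close to $x_0$.

Let $s<\Theta(x_1)$. Then $\vt(x_1,y,z)>s-x_1$ for $(y,z)$ near $(y_0,z_0)$. By
\eqref{fact}, $D>0$ for $x_1\le x<g(y)$. Hence Theorem~\ref{t.pa} gives
\[
\vt(x,y,z)>s-x\qquad\text{for }x_1\le x<g(y).
\]
So, if $|t_0|<s-x_0$, the function $u$ vanishes in $\{x<g(y)\}$ near
$(x_0,y_0,z_0,t_0)$. For $\psi=x-g(y)$ we have $a(d\psi)\ge(Y\psi)^2=1$. By
Proposition~\ref{p.cross}, this point is not in $\supp u$. Thus $\Theta(x_0)\ge s$,
and the claim follows.

By Lemma~\ref{l.clo}(i), applied to translations in $x$, inequality \eqref{P} holds on
every trajectory in the box. By subdivision it holds on every trajectory of $Y$ along
which $\bar Y\ne0$.

\emph{Trajectories with $\bar Y=0$.} We first note that $\{D>0\}$ is dense. Suppose
that all the projections $\bar Y_j$ vanish at some $(x,y)$. Then $a^{xx}=a^{yy}=0$ on
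the fiber over $(x,y)$. All the $X_j$ are then tangent to this fiber, against
H\"ormander's condition. So some $\bar Y_j$ is nonzero at each point, and the first
part of Lemma~\ref{l.gen}, applied to $Y_j$, gives the density.

Now start from a point with $D>0$. If $\bar Y\neq0$ there, then $\bar Y\ne0$ along the
whole trajectory, and \eqref{P} has been proved. Otherwise $(x,y)$ stays fixed, the
trajectory remains in $\{D>0\}$, and Theorem~\ref{t.pa} applies. By
Lemma~\ref{l.clo}(i), \eqref{P} holds for all starting points. Hence every chart of
type II is propagating.

\emph{The exceptional set.} We now know that $M\setminus\Sigma$ is propagating. Let
$X=\sum c_jX_j$ with $c$ constant and $|c|\le1$, and let $\ell>0$. The points whose
trajectory meets $\Sigma$ within time $\ell$ form the image of $\Sigma\times[0,\ell]$
under the smooth map $(p,t)\mapsto e^{-tX}p$. This image has measure zero. So
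\eqref{P} holds for a dense set of starting points, and by Lemma~\ref{l.clo} the whole
of $M$ is propagating. Proposition~\ref{p.crit} completes the proof of
Theorem~\ref{t.main}. \hfill$\square$

\section{Examples}\label{sec.ex}

The following media are admissible. None of them needs to be analytic.

\begin{example}[A surface with a wild degeneracy set]
On $(\R/2\pi\mathbb Z)^2$ take
\[
X_1=\p_x,\qquad X_2=b(x,y)\,\sin x\,\big(\sin^2x-\theta(y)\big)\,\p_y,
\]
where $b>0$, $\theta$, $\mu$ and $q$ are arbitrary and smooth. The degeneracy set
contains two circles that disconnect the torus. If $\theta$ changes sign infinitely
often, it also contains infinitely many loops. By Corollary~\ref{c.surf}, measurements
in a small disc determine this set, the orders of degeneracy on it, and the operator
beyond it, up to \eqref{gauge}.
\end{example}

\begin{example}[Transverse symmetries]
On a Sasakian manifold, the sub-Laplacian commutes with the Reeb field and is elliptic
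transversally to it. Taking $x''$ along this field gives charts of type I. The same
holds for the horizontal Laplacian of a smooth bracket generating connection on a
principal bundle with compact group. There $x'$ is a coordinate on the base and $x''$
is an analytic coordinate on the group.
\end{example}

\begin{example}[A symmetry that is not transverse]
On $(\R/2\pi\mathbb Z)^3$ consider the contact structure given by
\[
X_1=\p_x,\qquad X_2=b(x,y)\,(\sin x\,\p_y+\cos x\,\p_z),
\]
where $b>0$, $\mu$ and $q$ are smooth and independent of $z$. Here $D=b^2\sin^2x$. The
field $\p_z$ is horizontal on two tori that disconnect the manifold, and
Proposition~\ref{p.cross} carries the waves across them.
\end{example}

\begin{remark}
The smoothness of $\mu$ cannot simply be dropped. For the Riemannian area of a surface
with Grushin degeneracy, which blows up on the degeneracy curves, Boscain and Laurent
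\cite{BL} proved that heat does not cross these curves. The far side is then invisible.
\end{remark}

\begin{remark}
For a general smooth medium of dimension $n\ge3$, we do not know whether $\Lambda$
determines the medium. In view of \cite{Bah}, one should not expect every such medium
to be propagating, so that case probably needs a different method.
\end{remark}

\end{document}
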